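# Stable spots and gaps in a dryland ecosystem model: existence uniformly in the radius and the sharp stability window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrnes, Carter, Doelman and Liu constructed planar vegetation spots and gaps of order-one radius, argued formally that they are unstable, and asked whether smaller ones exist and are stable. For a general class of two-component systems on ℝⁿ, n ≥ 2, we construct spots and gaps with estimates uniform in the radius, down to a large multiple of the interface width δ. We determine their critical spectrum and the asymptotically sharp window of radii in which they are nonlinearly stable. For the dryland model we also find the sharp rainfall threshold for localized vegetation.

## 1. Introduction

Consider

$$U_t=\Delta U+a-U-UV^2,\qquad V_t=\delta^2\Delta V-mV+UV^2(1-bV),\qquad x\in\mathbb R^n. \tag{1.1}$$

A *spot* is a radial steady state with one sharp interface, vegetated inside and bare outside. A *gap* is the reverse.

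### Previous results

The best result I know for (1.1) is [1, Theorems 1.2 and 1.3]. Let $n=2$ and

$$\max\{9b/2,\ 4b+1/b\}<a/m<9b/2+2/b. \tag{1.2}$$

Let $(U_2,V_2)$ be the more densely vegetated constant state, and put

$$E(a)=\int_{U_2}^{9bm/2}\frac{u-2bm+\sqrt{u^2-4bmu}}{2b^2}\,du-\frac12(a-U_2)^2. \tag{1.3}$$

Then for small $\delta$ there is a spot if $E(a)>0$, and a gap if $E(a)<0$. Its radius is $R_a+O(\delta)$, with $R_a>0$ fixed. As shown in §7, the hypotheses for spots are never satisfied when $b\le(3-2\log2)^{-1/2}\approx0.787$.

The stability analysis in [1] is formal and predicts that all these solutions are unstable. Section 5 of [1] calls the existence and stability of small spots and gaps "a central question". It also asks for an extension to general systems.

The following is known for related systems.

- Radial layers of order-one radius in a ball were constructed by del Pino [2], by Sakamoto and Suzuki [3], and, for mass-conserving systems, by He, Liu and Ye [4]. Instability and symmetry breaking are studied in [3].
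- Van Heijster and Sandstede [5] treated spots in a weakly coupled three-component system.
- Stable spots near the scale $\delta^{1/3}$ were predicted by formal asymptotics [6, 7].
- There are rigorous stability results for sharp-interface limit problems [8, 9].

I know of no proof of the stability window for (1.1), or for the class of reaction–diffusion systems in §2.

### New results for the dryland model

Call a steady state *stable* if, for each integer $k>n/2$, solutions starting sufficiently close to it in $H^k$ stay close and converge exponentially to one of its translates. The perturbations need not be radial. Call it *unstable* if its linearization has a positive eigenvalue.

**Theorem A.** Let $b,m>0$ be arbitrary and let $n\ge2$.

**(i) Sharp threshold.** If $a\le 9bm/2$, then for no $\delta>0$ is there a nonnegative steady state with $V\not\equiv0$ tending to $(a,0)$ at infinity. If $a>9bm/2$, there is a positive radial one for all small $\delta$, with amplitude of order one and width of order $\delta$.

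**(ii) Order-one radius.** The existence theorems of [1] hold in every dimension $n\geq 2$. Moreover, for every $b,m$ there is $a_1>9bm/2$ such that, for each $a\in(9bm/2,a_1)$ and all small $\delta$, there is a spot of radius $R_a+O(\delta)$. These radii $R_a$ fill the interval $(0,b\sqrt{n/2})$.

**(iii) Small radius.** There are $K,R_*>0$ such that, for small $\delta$, there is a continuous branch of spots, and one of gaps, parametrized by the radius $R\in[K\delta,R_*]$, with $a$ depending on $R$. Both branches contain stable solutions.

For $n=2$ put

$$\Lambda=\log\frac1\delta,\qquad R_2=\Big(\frac{9b^2\delta}{\sqrt m}\Big)^{1/3},\qquad R_0=\frac{R_2}{(4\Lambda)^{1/3}}.$$

Fix $\eta\in(0,1)$, and take $K$ large and $\delta$ small. The solutions are stable for $(1+\eta)R_0\le R\le(1-\eta)R_2$. They are unstable for $R\le(1-\eta)R_0$ and for $R\ge(1+\eta)R_2$. A stable spot, respectively gap, exists whenever

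$$(1+\eta)\frac m{4b}R_2^2(4\Lambda)^{1/3}\le\alpha\le(1-\eta)\frac m{3b}R_2^2\Lambda, \tag{1.4}$$

where $\alpha=a-\frac{9bm}2$ for spots and $\alpha=\big(\frac{9bm}2+\frac{2m}b-a\big)\big/\big(1+\frac4{3b^2}\big)$ for gaps.

Parts (ii) and (iii) follow from general theorems, stated next. Two devices give uniformity in $R$ without higher-order matched expansions. We prescribe $R$ and solve for $a$, which removes the small eigenvalue from the existence problem. We also use the exact translation mode to evaluate the one spectral term that would otherwise need such expansions. The elimination of the fast variable in §5 follows the idea of the SLEP method of Nishiura and Fujii [10].

## 2. The general theorems

Let $f,g$ be smooth, let $n\ge2$, and consider

$$U_t=\Delta U+a-g(U,V),\qquad V_t=\delta^2\Delta V+f(U,V). \tag{2.1}$$

**(H1)** There are compact intervals $D_\pm$ with a common interior point $u_*$, and smooth functions $h_\pm:D_\pm\to\mathbb R$, such that at all points $(u,h_\pm(u))$

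$$f=0,\qquad f_v<0,\qquad g_u>0,\qquad f_ug_v\ge0.$$

**(H2)** With $v_\pm=h_\pm(u_*)$, the equation $w''+f(u_*,w)=0$ has a solution with $w'<0$ and $w(\mp\infty)=v_\pm$.

**(H3)** $M:=\int_{v_-}^{v_+}f_u(u_*,v)\,dv>0$ and $J:=g(u_*,v_+)-g(u_*,v_-)>0$.

No variational structure is assumed. Put

$$g_\pm(u)=g(u,h_\pm(u)),\quad a_0=g_-(u_*),\quad q_*=g_-'(u_*),\quad S=\int_{\mathbb R} w'^2,\quad \gamma=\frac{MJ}S.$$

Note that $g_\pm'=g_u-g_vf_u/f_v>0$. The reflection $(U,V,a)\mapsto(-U,-V,-a)$ preserves (H1)–(H3) and $M,J,S$, and exchanges the two branches. Gaps are therefore spots of the reflected system, and we treat only spots.

Write $r=|x|$. Call $R>0$ *admissible* if there are a number $A$ and a radial $\bar u\in C^1(\mathbb R^n)$ with $\bar u(R)=u_*$ and

$$\Delta\bar u+A=g_\pm(\bar u),\qquad \bar u\in D_\pm. \tag{2.2}$$

Here and below, the sign is $+$ for $r<R$ and $-$ for $r>R$. By Lemma 4, all small $R$ are admissible, and $A=A(R)$ and $\bar u$ are unique. Set

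$$\bar v=h_\pm(\bar u),\quad q=g_\pm'(\bar u),\quad \varepsilon=\delta+\frac\delta R,\quad \xi=\frac{r-R}\delta,\quad s=\frac{r^2-R^2}{2R\delta}.$$

Extend $h_\pm$ to smooth compactly supported functions on $\mathbb R$, and define

$$\theta=\frac{w-v_-}{v_+-v_-},\qquad v^0=h_-(\bar u)+\theta(s)\big(h_+(\bar u)-h_-(\bar u)\big).$$

For $\ell\ge0$ let

$$\mu_\ell=\ell(\ell+n-2),\qquad \tau_\ell=\frac{\delta^2\mu_\ell}{R^2},\qquad \Delta_\ell=\partial_r^2+\frac{n-1}r\partial_r-\frac{\mu_\ell}{r^2}.$$

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2((0,\infty),(r/R)^{n-1}dr)$. Let $\mathcal V_\ell$ be the space of radial profiles of $H^1$ functions of angular degree $\ell$, with

$$\|\phi\|_\ell^2=\langle(q-\Delta_\ell)\phi,\phi\rangle,\qquad G_\ell=\sup_{0\neq\phi\in\mathcal V_\ell}\frac{|\phi(R)|^2}{\|\phi\|_\ell^2}.$$

Thus $G_\ell$ is the Green function of $q-\Delta_\ell$ at $(R,R)$.

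**Convention.** Constants $c,C>0$ do not depend on $\delta$, $\ell$ or the admissible radius $R$. Unless stated otherwise, $o(\cdot)$ refers to $\varepsilon\to0$, uniformly in $R$ and $\ell$. We prove such statements along arbitrary sequences, passing to subsequences as needed.

**Theorem 1 (existence).** There is $\varepsilon_0>0$ with the following property. If $R$ is admissible and $\varepsilon\le\varepsilon_0$, then for some $a=a_\delta(R)$ system (2.1) has a smooth radial steady state $(u,v)$ with $v(R)=w(0)$ and

$$|a_\delta(R)-A(R)|+\|u-\bar u\|_\infty+\|v-v^0\|_\infty\le C\varepsilon. \tag{2.3}$$

It converges exponentially to a constant as $r\to\infty$, and $(u,v,a_\delta)$ depends continuously on $R$. As $R\to0$ and $\varepsilon\to0$,

$$a_\delta(R)-a_0\sim q_*J\Big(\frac{(n-1)\delta}{\gamma R}+\frac{RG_0}n\Big). \tag{2.4}$$

If $R_a$ is an interior point of the admissible set and $a=A(R_a)$, then for all small $\delta$ we have $a_\delta(R)=a$ for some $R=R_a+O(\delta)$.

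Let $\mathcal A$ be the linearization of (2.1) at $(u,v)$ on $L^2(\mathbb R^n)^2$, and let $\mathcal A_\ell$ be its radial part in degree $\ell$.

**Theorem 2 (spectrum).** There is $\beta>0$ such that the following holds for small $\varepsilon$. In $\operatorname{Re}\lambda>-\beta$, the spectrum of $\mathcal A_\ell$ is either empty or consists of one real, algebraically simple eigenvalue $\lambda_\ell$. This eigenvalue is present if $\tau_\ell\le\beta/2$, and it is present for only finitely many $\ell$. The operator $\mathcal A$ has no other spectrum in this half-plane. Moreover $\lambda_1=0$ and

$$\lambda_\ell=\delta\gamma(G_1-G_\ell)-(\tau_\ell-\tau_1)+o\big(\delta(G_1+G_\ell)+|\tau_\ell-\tau_1|\big). \tag{2.5}$$

Define

$$R_\ell=(\Theta_\ell\,\delta/\gamma)^{1/3},\qquad \Theta_\ell=\tfrac12n(2\ell+n-2)(\ell+n-1),$$

except that $\Theta_0=3/\log(1/\delta)$ when $n=2$.

**Theorem 3 (stability and symmetry breaking).** Fix $\eta\in(0,1)$ and let $\varepsilon$ be sufficiently small.

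(a) The spot is stable if $(1+\eta)R_0\le R\le(1-\eta)R_2$.

(b) It is unstable if $R\le(1-\eta)R_0$ or $R\ge(1+\eta)R_2$.

(c) As $\delta\to0$ and $R^3/\delta\to\infty$, the number of positive eigenvalues of $\mathcal A$, counted with multiplicity, is asymptotic to

$$\frac2{(n-1)!}\Big(\frac{\gamma G_1R^2}{\delta}\Big)^{(n-1)/2}.$$

(d) Fix $\ell\ge2$, even if $n\ge3$. For small $\delta$, nonradial localized steady states bifurcate from the branch at some $R$ with $|R/R_\ell-1|\le\eta$.

## 3. The reduced problem

Extend $g_\pm$ smoothly from $D_\pm$ to $\mathbb R$ so that $0<q_{\min}\le g_\pm'\le q_{\max}$. Put $c_\pm(a)=g_\pm^{-1}(a)$. The letter $Q$ denotes any radial function with $q_{\min}\le Q\le q_{\max}$.

With $\sigma=\ell+n/2-1$, the kernel of $(\kappa^2-\Delta_\ell)^{-1}$ with respect to $d\rho$ is

$$\rho\,(\rho/r)^{n/2-1}I_\sigma(\kappa\min(r,\rho))\,K_\sigma(\kappa\max(r,\rho)).$$

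For $\ell=0$ it is largest at $r=\rho$, where it equals the bounded function $\rho I_\sigma(\kappa\rho)K_\sigma(\kappa\rho)$. Comparison with $\kappa^2=q_{\min}$ gives, for bounded radial $h$ and for $\phi\in\mathcal V_\ell$,

$$\|(Q-\Delta)^{-1}h\|_\infty\le C\min\Big\{\|h\|_\infty,\int_0^\infty|h|\,dr\Big\}, \tag{3.1}$$

$$(r/R)^{n-1}|\phi(r)|^2\le C\|\phi\|_\ell^2\quad\text{for all }r>0. \tag{3.2}$$

By its variational definition, $G_\ell$ is strictly decreasing in $\ell$. It lies between the values of $RI_\sigma(\kappa R)K_\sigma(\kappa R)$ at $\kappa^2=q_{\max}$ and at $\kappa^2=q_{\min}$. Standard Bessel asymptotics, and comparison with $q=0$, give

$$G_0\le C,\qquad G_1\ge c\min(R,1),\qquad G_\ell\le\frac R{2\ell+n-2}\quad(\ell\ge1). \tag{3.3}$$

As $R\to0$ with $\ell$ fixed, they also give

$$G_\ell\sim\frac R{2\ell+n-2},\quad\text{except that } G_0\sim R\log\frac1R\text{ if }n=2. \tag{3.4}$$

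Let $Z=(q-\Delta)^{-1}1$, so that $1/q_{\max}\le Z\le1/q_{\min}$.

**Lemma 4.** Drop the constraints $\bar u\in D_\pm$ from (2.2). Then for each $R>0$ there is a unique pair $(A,\bar u)$ with $\bar u$ bounded and $\bar u(R)=u_*$. It is locally Lipschitz in $R$, with values in $\mathbb R\times L^\infty$, and has the following properties.

(a) We have $a_0<A<a_0+J$. The function $\bar u$ is increasing, satisfies $c_+(A)<\bar u<c_-(A)$, and tends exponentially to $c_-(A)$. Also $|\bar u|+|\bar u'|+|\Delta\bar u|\le C$.

(b) $\bar u'(R)=JG_1$ and $A'(R)=J(G_0-G_1)/Z(R)>0$.

(c) All small $R$ are admissible. As $R\to0$, we have $Z(R)\to1/q_*$ and $A-a_0\sim q_*JRG_0/n$.

(d) Suppose that $a\in(a_0,a_0+J)$, that $c_\pm(a)$ is interior to $D_\pm$, and that

$$E(a):=\int_{c_+(a)}^{u_*}(g_+-a)\,du+\int_{u_*}^{c_-(a)}(g_--a)\,du>0. \tag{3.5}$$

Then $a=A(R_a)$ for an interior point $R_a$ of the admissible set.

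*Proof.* For $R\ge0$ and $a\in\mathbb R$, the map

$$u\mapsto(q_{\max}-\Delta)^{-1}\big(q_{\max}u+a-g_\pm(u)\big)$$

is a contraction on $L^\infty$. Its fixed point $u_{R,a}$ is radial and $C^1$. For $R\le \tilde R$ there is a $Q$ with

$$(Q-\Delta)(u_{\tilde R,\tilde a}-u_{R,a})=\tilde a-a-(g_+-g_-)(u_{R,a})\mathbf 1_{R<r<\tilde R}. \tag{3.6}$$

By (3.1), $u_{R,a}$ is locally Lipschitz in $(R,a)$. By the maximum principle, it increases in $a$ at rate at least $1/q_{\max}$. Hence $u_{R,a}(R)=u_*$ determines a unique locally Lipschitz function $A(R)$. At $R=0$ we have $A=a_0$ and $\bar u\equiv u_*$.

(a) In $r<R$, the function $\bar u-c_+(A)$ is a regular radial solution of $\Delta z=Qz$, so it has the same sign as its derivative. In $r>R$, the function $\bar u-c_-(A)$ is a bounded solution of such an equation. It therefore decays exponentially and has the opposite sign to its derivative.

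It follows that $g_+(u_*)-A$ and $A-g_-(u_*)$ both have the sign of $\bar u'(R)$. Their sum is $J>0$, so both are positive. This gives the monotonicity and the bounds on $A$, $\bar u$ and $\Delta\bar u$. The bound on $\bar u'$ follows by interpolation.

(b) Differentiating (2.2) shows that $(q-\Delta_1)\bar u'$ is $J$ times the Dirac mass at $R$. Thus $\bar u'(R)=JG_1$.

Let $P=\bar u_{R+k}-\bar u_R=O(k)$. Interpolation gives $\|P'\|_\infty\to0$ as $k\to0$, so $P(R)=-k\bar u'(R)+o(k)$. In (3.6), $Q-q$ is bounded, and is $O(k)$ outside the shell between the two radii. Hence

$$(q-\Delta)P=A(R+k)-A(R)-(J+O(k))\mathbf 1_{R<r<R+k}+O(k^2),$$

where the indicator is taken with sign if $k<0$. Inverting and evaluating at $R$,

$$-kJG_1=\big(A(R+k)-A(R)\big)Z(R)-kJG_0+o(k).$$

(c) As $R\to0$, $\bar u\to u_*$ uniformly, so small $R$ are admissible. Applying (3.1) to $(q-\Delta)(Z-1/q_*)=1-q/q_*$ gives $Z\to1/q_*$. Now integrate (b), using (3.4).

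(d) Multiply (2.2) by $\bar u'$ and integrate in $r$:

$$E(A)=\int_{c_+(A)}^{\bar u(0)}(g_+-A)\,du+(n-1)\int_0^\infty\frac{\bar u'^2}r\,dr.$$

Let $R\to\infty$. The barrier $\cosh(cr)$ gives $\bar u-c_+(A)\le Ce^{-c(R-r)}$ in $r<R$. So the first term tends to zero, and $\bar u'/r\le Ce^{-cR/2}$ for $r\le R/2$. For $r\geq R/2$ we have $\bar u'/r\le C/R$. Since $\int_0^\infty\bar u'\,dr\le C$, we obtain $E(A(R))\to0$.

On $(a_0,a_0+J)$ we have $E'=c_+-c_-<0$. Hence $A(R)>a$ for large $R$, and $A(R_a)=a$ for some $R_a>0$. By (a), $R_a$ and all nearby radii are admissible. ∎

## 4. Proof of Theorem 1

Let $\mathcal L=\partial_\xi^2+f_v(u_*,w)$. The function $w'$ decays exponentially, has one sign, and satisfies $\mathcal Lw'=0$. So $0$ is the top of the spectrum of $\mathcal L$ and is a simple isolated eigenvalue. Every bounded solution of $\mathcal L\Psi=0$ is a multiple of $w'$.

### 4.1 Approximate solution

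Since $|\xi|\le2|s|$, we have $|v^0-\bar v|\le Ce^{-c|\xi|}$ and $|\bar u-u_*|\le C\delta|s|$. Put

$$u^0=\bar u+(q_{\min}-\Delta)^{-1}\big(g(\bar u,\bar v)-g(\bar u,v^0)\big).$$

By (3.1), $u^0-\bar u=O(\delta)$. Therefore

$$\Delta u^0+A-g(u^0,v^0)=q_{\min}(u^0-\bar u)+g(\bar u,v^0)-g(u^0,v^0)=O(\delta). \tag{4.1}$$

The choice of $s$ gives the exact identity

$$\delta^2\Delta[w(s)]=w''(s)+\frac\delta R H_0(s),\qquad H_0(s):=2sw''(s)+nw'(s).$$

By Lemma 4(a), $\delta^2\Delta v^0$ differs from this by $O(\delta)$.

Let $F(u,\vartheta)=f\big(u,h_-(u)+\vartheta(h_+(u)-h_-(u))\big)$. For $r>R$ we have $F(\bar u,0)=F(u_*,0)=0$, so

$$|f(\bar u,v^0)-f(u_*,w(s))|=|F(\bar u,\theta(s))-F(u_*,\theta(s))|\le C|\bar u-u_*|\,\theta(s)\le C\delta.$$

For $r<R$ the same estimate holds with $1-\theta(s)$ as the last factor. Hence

$$\delta^2\Delta v^0+f(u^0,v^0)=\frac\delta RH_0(s)+O(\delta). \tag{4.2}$$

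Integration by parts gives $\int H_0w'=(n-1)S$.

Let $k$ be any of $f_u,f_v,g_u,g_v$, evaluated at a pair within $C\varepsilon$ of $(u^0,v^0)$. Let $\bar k$ be its value at $(\bar u,\bar v)$. Then

$$|k-\bar k|\le C(\varepsilon+e^{-c|\xi|}),\qquad k\to k(u_*,w(\xi))\ \text{ locally uniformly in }\xi. \tag{4.3}$$

### 4.2 The linear estimate

In this subsection the coefficients are evaluated at $(u^0,v^0)$.

**Lemma 5.** Along a sequence with $\varepsilon\to0$, let radial functions $\phi,\psi$ and numbers $\alpha$ be uniformly bounded. Suppose that, in $L^\infty$,

$$\Delta\phi-g_u\phi-g_v\psi+\alpha=o(1),\qquad \delta^2\Delta\psi+f_u\phi+f_v\psi=H(s)+o(1),$$

where $H\in C_0(\mathbb R)$ is fixed. Then

$$\|\phi-\alpha Z\|_\infty\to0,\qquad M\phi(R)\to-\int Hw'.$$

If moreover $H=0$ and $\psi(R)\to0$, then $\|\phi\|_\infty+\|\psi\|_\infty+|\alpha|\to0$.

*Proof.* The equations give $|\nabla\phi|+\delta|\nabla\psi|\le C$.

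Take any sequence of points $x_j$ at which $|\xi|\to\infty$. A subsequence of $\psi(x_j+\delta y)$ converges locally to a bounded solution on $\mathbb R^n$ of $\Delta\Psi-\kappa\Psi+d=0$. Here $\kappa=-\lim\bar f_v(x_j)>0$ and $d=\lim(\bar f_u\phi)(x_j)$. The only bounded solution is $d/\kappa$. Thus

$$(\bar f_u\phi+\bar f_v\psi)(x_j)\to0. \tag{4.4}$$

Since $q=\bar g_u-\bar g_v\bar f_u/\bar f_v$, the first equation becomes $(q-\Delta)\phi=\alpha+e$. The error $e$ is bounded, and by (4.4) it tends to zero uniformly on $|r-R|\ge\sqrt\delta$. By (3.1), $\|\phi-\alpha Z\|_\infty\to0$.

Next, along a subsequence, $\phi(R)\to\phi_*$ and $\psi(R+\delta\xi)\to\Psi(\xi)$ locally uniformly. Because $\delta/R\to0$, the bounded limit satisfies

$$\mathcal L\Psi+f_u(u_*,w)\phi_*=H.$$

Testing with $w'$ gives $-M\phi_*=\int Hw'$.

If $H=0$, then $\phi_*=0$. Since $Z\ge1/q_{\max}$, we get $\alpha\to0$ and $\|\phi\|_\infty\to0$. Also $\Psi$ is a multiple of $w'$, so $\psi(R)\to0$ forces $\Psi=0$. Together with (4.4), this gives $\|\psi\|_\infty\to0$. ∎

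### 4.3 The nonlinear problem

Let $\mathcal Y$ be the space of radial $L^\infty$ functions with a limit at infinity, and let $\mathcal X=\{z\in\mathcal Y:\Delta z\in\mathcal Y\}$. Define $\mathcal F:\mathcal X^2\times\mathbb R\to\mathcal Y^2\times\mathbb R$ by

$$\mathcal F(u,v,a)=\big(\Delta u+a-g(u,v),\ \ \delta^2\Delta v+f(u,v),\ \ v(R)-w(0)\big).$$

Let $\mathcal F'$ be its derivative at $(u^0,v^0,A)$. Arguing by contradiction, Lemma 5 gives, for small $\varepsilon$,

$$\|\phi\|_\infty+\|\psi\|_\infty+|\alpha|\le C\|\mathcal F'(\phi,\psi,\alpha)\|_\infty. \tag{4.5}$$

To prove surjectivity, evaluate at $r=\infty$ the matrix

$$\mathsf N=\begin{pmatrix}g_u&g_v\\-f_u/\delta^2&-f_v/\delta^2\end{pmatrix}.$$

By (H1), its trace and determinant are positive. Hence $\mathsf N-\Delta:\mathcal X^2\to\mathcal Y^2$ has the inverse $\int_0^\infty e^{-t\mathsf N}e^{t\Delta}dt$. Multiplication by a bounded function vanishing at infinity is compact from $\mathcal X$ to $\mathcal Y$. Adding one scalar unknown and one scalar equation does not change the Fredholm index. So $\mathcal F'$ has index zero, and by (4.5) it is invertible.

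By (4.1) and (4.2), $\mathcal F(u^0,v^0,A)=O(\varepsilon)$. The nonlinear remainder is uniformly quadratic in the supremum norm. The contraction principle gives a zero of $\mathcal F$ satisfying (2.3), unique in a supremum-norm ball of fixed radius about $(u^0,v^0,A)$. It is smooth by elliptic regularity.

The derivative of $\mathcal F$ at this zero is invertible, and $(u^0,v^0,A)$ is continuous in $R$. The implicit function theorem and uniqueness give continuity in $R$.

The limit of $(u,v)$ at infinity is an equilibrium at which $\mathsf N$ still has positive trace and determinant. The radial first-order system is therefore asymptotically hyperbolic. So $(u,v)$ and its derivatives converge exponentially.

For (2.4), let $R\to0$ and apply Lemma 5 to

$$(\phi,\psi,\alpha)=\frac R\delta\,(u-u^0,\ v-v^0,\ a_\delta-A),\qquad H=-H_0.$$

This gives $\phi(R)\to(n-1)S/M$, hence $\alpha\to q_*(n-1)J/\gamma$. Lemma 4(c) now yields (2.4).

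The last assertion of Theorem 1 follows from (2.3), from $A'(R_a)>0$, and from the intermediate value theorem. ∎

## 5. Proof of Theorem 2

The coefficients are now evaluated at the exact solution, and

$$\mathcal A_\ell(\phi,\psi)=(\Delta_\ell\phi-g_u\phi-g_v\psi,\ \ f_u\phi+L_\ell\psi),\qquad L_\ell=\delta^2\Delta_\ell+f_v.$$

Choose $\beta\in(0,1/4)$ such that $\bar g_u\ge3\beta$, $\bar f_v\le-5\beta$ and $\operatorname{spec}\mathcal L\cap[-4\beta,\infty)=\{0\}$.

### 5.1 The fast operator

**Lemma 6.** For small $\varepsilon$, the spectrum of the self-adjoint operator $L_\ell$ in $(-3\beta,\infty)$ is either empty or one simple eigenvalue $\nu_\ell$. The eigenvalue exists if $\tau_\ell\le\beta$. Whenever it exists, $\tau_\ell\le C$ and $\nu_\ell=-\tau_\ell+o(1)$. Its normalized eigenfunction, with a suitable sign, satisfies

$$\sqrt\delta\,|\chi_\ell|\le Ce^{-c|\xi|},\qquad \sqrt\delta\,\chi_\ell(R+\delta\xi)\to|w'(\xi)|/\sqrt S\ \text{ locally uniformly}. \tag{5.1}$$

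Moreover,

$$\nu_\ell-\nu_1=-(1+o(1))(\tau_\ell-\tau_1). \tag{5.2}$$

*Proof.* By (4.3), there is a fixed $\xi_0$ with $f_v\le-4\beta$ for $|\xi|\ge\xi_0$. In particular, the spectrum above $-3\beta$ is discrete.

Let $L_\ell\chi=\nu\chi$ with $\nu>-3\beta$ and $\max\chi=\max|\chi|=1$. If $nc^2\le\beta$, then $e^{-c\xi}$ is a supersolution on $\xi\ge\xi_0$, and $\cosh(cr/\delta)$ is one on $\xi\le-\xi_0$. Thus $|\chi|\le Ce^{-c|\xi|}$, and the maximum is attained at bounded $\xi$. At the maximum, $\nu+\delta^2\mu_\ell/r^2\le f_v$. So $\nu$ and $\tau_\ell$ are bounded.

Along a subsequence, $\chi(R+\delta\xi)$ converges to an eigenfunction of $\mathcal L$ with eigenvalue $\lim(\nu+\tau_\ell)\ge-3\beta$. This eigenvalue must be $0$, so the limit is $|w'|/\|w'\|_\infty$. Dominated convergence gives (5.1), and shows that two such eigenfunctions cannot be orthogonal.

If $\tau_\ell\le\beta$, then $w'(\xi)$, cut off at a large fixed $|\xi|$, has Rayleigh quotient above $-3\beta$. This gives existence.

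Finally, Green's identity gives

$$(\nu_\ell-\nu_1)\langle\chi_\ell,\chi_1\rangle=-(\tau_\ell-\tau_1)\langle(R/r)^2\chi_\ell,\chi_1\rangle.$$

By (5.1), the inner product on the left tends to $1$. So does the part $r\ge R/2$ of the one on the right. For $r\le R/2$, interior gradient estimates for $\chi_1(r)x_1/r$ on balls of radius $\delta$ give $|\chi_1|\le Cr\delta^{-3/2}e^{-cR/\delta}$. That region therefore contributes $O((R/\delta)^2e^{-cR/\delta})=o(1)$. ∎

Write $\chi=\chi_\ell$. If $\nu_\ell$ exists, put $\tilde L=L_\ell-\langle\cdot,\chi\rangle\chi$. Otherwise put $\tilde L=L_\ell$ and $\chi=0$. In both cases $\tilde L\le-3\beta$. Let $\tilde{\mathcal A}_\ell$ be $\mathcal A_\ell$ with $\tilde L$ in place of $L_\ell$.

### 5.2 Elimination of the fast variable

Let $\operatorname{Re}\lambda>-2\beta$. We claim that

$$\Big\|(\lambda-\tilde L)^{-1}f_u\phi-\frac{\bar f_u\phi}{\lambda-\bar f_v}\Big\|\le C\sqrt\varepsilon\,\|\phi\|_\ell. \tag{5.3}$$

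By (3.2), $\|e^{-c|\xi|}\phi\|\le C\sqrt\delta\|\phi\|_\ell$ for each fixed $c>0$. Set

$$y=\min(1,|\xi|)\,\frac{\bar f_u\phi}{\lambda-\bar f_v}.$$

The cutoff removes the jump at $R$ and changes the function by $O(\sqrt\delta\|\phi\|_\ell)$ in norm. The barred coefficients are uniformly Lipschitz on each side of $R$. Hence $y\in\mathcal V_\ell$ and $\delta\|y\|_\ell\le C\sqrt\delta\|\phi\|_\ell$.

The function $p=y-(\lambda-\tilde L)^{-1}f_u\phi$ satisfies, in the weak sense,

$$(\lambda-\tilde L)p=-\delta^2\Delta_\ell y+(\bar f_v-f_v)y+\big(\min(1,|\xi|)\bar f_u-f_u\big)\phi+\langle y,\chi\rangle\chi.$$

By (4.3) and (5.1), each of the last three terms has norm at most $C\sqrt\varepsilon\|\phi\|_\ell$. On the other hand, $\operatorname{Re}\langle(\lambda-\tilde L)p,p\rangle$ is at least $\beta\|p\|^2$, and also at least $\delta^2\|p\|_\ell^2-C\|p\|^2$. Testing with $p$ therefore gives

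$$\|p\|^2+\delta^2\|p\|_\ell^2\le C\sqrt\varepsilon\,\|\phi\|_\ell\,(\|p\|+\delta\|p\|_\ell).$$

This proves (5.3).

Now consider the Schur complement

$$T(\lambda)=\lambda-\Delta_\ell+g_u+g_v(\lambda-\tilde L)^{-1}f_u:\ \mathcal V_\ell\to\mathcal V_\ell^*.$$

By (4.3) and (5.3), in operator norm,

$$T(\lambda)=-\Delta_\ell+q^\lambda+O(\sqrt\varepsilon),\qquad q^\lambda=\lambda+\bar g_u+\frac{\bar g_v\bar f_u}{\lambda-\bar f_v}. \tag{5.4}$$

Here $q^0=q$, and (H1) gives $\operatorname{Re}q^\lambda\ge\beta$. By the Lax–Milgram theorem, $T(\lambda)^{-1}$ exists, is analytic in $\lambda$, and has norm at most $C$. Hence $(\lambda-\tilde{\mathcal A}_\ell)^{-1}$ exists for $\operatorname{Re}\lambda>-2\beta$ and is bounded uniformly in $\ell$.

For all but finitely many $\ell$ we have $\mathcal A_\ell=\tilde{\mathcal A}_\ell$. So the spectrum of $\mathcal A$ in this half-plane is the union of the spectra of the finitely many remaining $\mathcal A_\ell$.

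### 5.3 A scalar equation

For the remaining $\ell$, we have $\mathcal A_\ell=\tilde{\mathcal A}_\ell+\langle\cdot,e\rangle e$ with $e=(0,\chi)$. By the Weinstein–Aronszajn formula [11, §IV.6], the spectrum of $\mathcal A_\ell$ in the resolvent set of $\tilde{\mathcal A}_\ell$ consists of the zeros of

$$D(\lambda)=1-\langle(\lambda-\tilde{\mathcal A}_\ell)^{-1}e,e\rangle,$$

and algebraic multiplicities equal orders of vanishing. Put

$$z=\lambda-\nu_\ell+1,\qquad \Sigma(\lambda)=\langle T(\lambda)^{-1}g_v\chi,\ f_u\chi\rangle.$$

Then $|z|\ge\beta$ and $(\lambda-\tilde L)^{-1}\chi=\chi/z$. Solving $(\lambda-\tilde{\mathcal A}_\ell)(\phi,\psi)=e$ gives $\phi=-T(\lambda)^{-1}g_v\chi/z$ and $\langle\psi,\chi\rangle=1/z-\Sigma/z^2$. Thus

$$zD(\lambda)=\lambda-\nu_\ell+\Sigma(\lambda)/z. \tag{5.5}$$

Let $\mathbf d\in\mathcal V_\ell^*$ be evaluation at $R$. Its squared norm is $G_\ell$. The Cauchy–Schwarz inequality gives

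$$(r/R)^{n-1}|\phi(r)-\phi(R)|\le(\delta|\xi|)^{1/2}(1+|\xi|)^{n-1}\|\phi\|_\ell.$$

Also $\int g_v(u_*,w)|w'|=J$ and $\int f_u(u_*,w)|w'|=M$. With (4.3) and (5.1), we obtain in $\mathcal V_\ell^*$

$$g_v\chi=\sqrt{\delta/S}\,\big[(J+o(1))\mathbf d+O(\sqrt\delta)\big],\qquad f_u\chi=\sqrt{\delta/S}\,\big[(M+o(1))\mathbf d+O(\sqrt\delta)\big]. \tag{5.6}$$

In particular, $\Sigma/z=O(\delta)$ on $\operatorname{Re}\lambda>-2\beta$. By Cauchy's estimate, the function (5.5) has derivative $1+O(\delta)$ on the convex set $\operatorname{Re}\lambda>-\beta$. So it has at most one zero $\lambda_\ell$ there. This zero is simple, is real by conjugation symmetry, and equals $\nu_\ell+O(\delta)$. If $\tau_\ell\le\beta/2$, it exists by the intermediate value theorem.

To prove (2.5), first take a sequence with $\tau_\ell\to0$. Then $\lambda_\ell\to0$ and $z\to1$. By (5.4), $T(\lambda_\ell)$ differs by $o(1)$ from the Riesz isomorphism $q-\Delta_\ell$. By (3.3), $\delta\le C\varepsilon G_1$. Hence (5.5) and (5.6) give

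$$\lambda_\ell=\nu_\ell-\delta\gamma G_\ell+o\big(\delta(G_1+G_\ell)\big). \tag{5.7}$$

Translation invariance gives $\mathcal A_1(u',v')=0$, so $\lambda_1=0$. Therefore (5.7) with $\ell=1$ yields

$$\nu_1=(1+o(1))\,\delta\gamma G_1.$$

Inserting this and (5.2) into (5.7) proves (2.5) when $\tau_\ell\to0$.

Along a sequence with $\tau_\ell$ bounded away from zero, (2.5) says only that $\lambda_\ell=-\tau_\ell+o(1)$. This follows from Lemma 6 and $\lambda_\ell=\nu_\ell+O(\delta)$. ∎

## 6. Proof of Theorem 3

Put $\Theta=\gamma R^3/\delta$. Along subsequences, either $\Theta\to\infty$ or $\Theta$ is bounded.

**Part (c).** Suppose $\Theta\to\infty$, and let $N^2=\gamma G_1R^2/\delta$. By (3.3), $N\to\infty$ and

$$\frac{R}{NG_1}=\Big(\frac{\delta}{\gamma G_1^3}\Big)^{1/2}\to0.$$

For fixed $\kappa\in(0,1/2)$ and $\ell\ge\kappa N$, it follows that $G_\ell=o(G_1)$. Thus, whenever $\lambda_\ell$ is present,

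$$\lambda_\ell=\delta\gamma G_1\big[1+o(1)-(1+o(1))\ell^2/N^2\big].$$

For $\kappa N\le\ell\le(1-\kappa)N$ we have $\tau_\ell=O(\delta)$, so $\lambda_\ell$ is present, and it is positive. No $\lambda_\ell$ with $\ell\ge(1+\kappa)N$ is positive. The spherical harmonics of degree at most $N$ span a space of dimension $\sim2N^{n-1}/(n-1)!$. Letting $\kappa\to0$ proves (c). It also proves (b) when $\Theta\to\infty$.

**Parts (a) and (b).** Suppose $\Theta$ is bounded, so that $R\to0$. We have $\mu_\ell-\mu_1=(\ell-1)(\ell+n-1)$. From (2.5), (3.3) and (3.4), uniformly in $\ell$,

$$(R/\delta)^2\lambda_\ell=(\ell-1)(\ell+n-1)\Big(\frac\Theta{\Theta_\ell}-1\Big)+o\big((\ell+1)^2\big). \tag{6.1}$$

The only exception is $n=2$, $\ell=0$, where

$$(R/\delta)^2\lambda_0=1+o(1)-(1+o(1))\,\Theta\log(1/R). \tag{6.2}$$

In that case $\Theta\log(1/R)$ is increasing in $R$ for small $R$, and it tends to $k^3$ at $R=kR_0$.

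Consequently $\lambda_0>0$ for $R\le(1-\eta)R_0$, and $\lambda_2>0$ for $R\ge(1+\eta)R_2$. This proves (b).

In the range (a), we have $\lambda_0<0$. Since $\Theta_\ell$ increases with $\ell$, every $\lambda_\ell$ with $\ell\ge2$ is also negative. By Theorem 2, $0$ is a semisimple eigenvalue of $\mathcal A$ whose eigenspace is spanned by the $n$ translation modes. The rest of the spectrum lies to the left of the imaginary axis, at positive distance from it.

We apply the generalized principle of linearized stability [12, Theorem 2.1 and Remarks 2.2]. It concerns a parabolic equation with $C^1$ nonlinearity and maximal $L_p$-regularity. Suppose that an equilibrium lies on a finite-dimensional $C^1$ manifold of equilibria whose tangent space is the kernel of the linearization, that $0$ is semisimple, and that the remaining spectrum lies in the open left half-plane. Then solutions starting nearby in the trace space stay close and converge exponentially to a point of the manifold.

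Apply this to the perturbation of $(u,v)$, with $p=2$, base space $H^{k-1}$, domain $H^{k+1}$ and trace space $H^k$. The manifold is the set of translates. The nonlinearity is smooth because $k>n/2$, and the spectral properties pass from $L^2$ to $H^{k-1}$ by elliptic regularity. This proves (a).

**Part (d).** We may shrink $\eta$. Restrict to functions invariant under the dihedral group of order $2\ell$ if $n=2$, or under $O(n-1)\times O(1)$ if $n\ge3$. Up to scaling, there is one invariant harmonic of degree $\ell$, and there is none of degree $1$. By (6.1) and (6.2), $\lambda_\ell$ has opposite signs at the two ends of the interval $|R/R_\ell-1|\le\eta$. No other eigenvalue in this symmetry class vanishes on the interval.

Let $\Pi_R$ be the rank-one spectral projection for $\lambda_\ell$ in degree $\ell$, extended by zero to the other degrees. Let $e_R$ be a continuous choice of normalized eigenvector. With $a=a_\delta(R)$, seek a steady state

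$$(u,v)+ye_R+W,\qquad W\in H^{k+2},\quad \Pi_RW=0.$$

The operator $\mathcal A$ is invertible on $\ker\Pi_R$. For small $y$, the $(1-\Pi_R)$-component of the equation therefore determines $W=O(y^2)$, continuously in $R$. The remaining equation is

$$\lambda_\ell(R)\,y+O(y^2)=0.$$

By the intermediate value theorem, it has a solution $R$ for every small $y\ne0$. As $y\to0$, these steady states accumulate on the branch.

They have a nonzero component of degree $\ell$, so they are not radial about the origin. If one were radial about another point, symmetry would give it two centres, and it would be periodic in one direction. This is impossible for a nonconstant function with a limit at infinity. ∎

## 7. Proof of Theorem A

For (1.1) we have $g=u+uv^2$ and $f=-mv+uv^2(1-bv)$. Take

$$u_*=\frac{9bm}2,\qquad h_-=0,\qquad h_+(u)=\frac{1+\sqrt{1-4bm/u}}{2b}.$$

On $h_-$ we have $f_v=-m$ and $f_u=0$. On $h_+$ we have $f_v=uv(1-2bv)<0$ and $f_u,g_v>0$. So (H1) holds for any compact intervals $D_+\subset(4bm,\infty)$ and $D_-\subset(0,\infty)$ with $u_*$ in their interiors. Hypotheses (H2) and (H3) hold with

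$$v_+=\frac2{3b},\quad w=\frac{v_+}{1+e^{\sqrt m\,\xi}},\quad M=\frac{v_+^3}6,\quad S=\frac{\sqrt m\,v_+^2}6,\quad J=\frac{2m}b,\quad\gamma=\frac{4\sqrt m}{3b^2}.$$

Also $a_0=u_*$, $g_-'(u_*)=1$ and $g_+'(u_*)=1+4/(3b^2)$.

**Shape of the solutions.** The solutions of Theorem 1 tend to $(a,0)$ for spots and to $(U_2,V_2)$ for gaps. By (2.3), $u>0$. Since $f(u,v)>0$ for $v<0$, the maximum principle gives $v>0$.

By (4.2) and interpolation, $\delta\|(v-v^0)'\|_\infty=O(\varepsilon)$, so $v$ is strictly monotone in the layer. Since $h_+>1/(2b)$, it takes the value $w(0)=1/(3b)$ only at $r=R$. For a gap, $\delta^2\Delta v\ge mv/2$ on $r\le R/2$, which gives $v(0)=O(e^{-cR/\delta})$.

**Part (ii).** We have $c_-(a)=a$, $c_+(a)=U_2$, and $g_+(u)\to4bm+m/b$ as $u\downarrow 4bm$. So (1.2) says exactly that $a\in(a_0,a_0+J)$ and that $g_+=a$ has a root in $(4bm,\infty)$. The function (3.5) coincides with (1.3), and reflection changes its sign. Lemma 4(d) and Theorem 1 now give both existence theorems of [1] in every dimension.

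For arbitrary $b$, Lemma 4(a) gives $\Delta\bar u\le J$ in $r<R$. Hence

$$\bar u(0)\ge u_*-\frac{JR^2}{2n}>4bm\qquad\text{if }R<b\sqrt{n/2}.$$

Each such $R$ is an interior admissible radius for suitable $D_\pm$. By uniqueness, $A(R)$ does not depend on that choice. Since $A$ is continuous and strictly increasing, the claim follows from Theorem 1 with $a_1=\lim_{R\uparrow b\sqrt{n/2}}A(R)$.

To justify the remark in §1, substitute $u=bm(y+2+1/y)$ in (1.3). This gives

$$E(4bm+m/b)=m^2\Big(\frac32-\log2-\frac1{2b^2}\Big).$$

Since $E$ is decreasing, (1.2) and $E(a)>0$ are incompatible when $b^2\le1/(3-2\log2)$.

**Part (iii).** Apply Theorems 1 and 3 to (1.1) and to its reflection. For $n=2$ we have $\Theta_2=12$ and $\Theta_0=3/\Lambda$, which give the stated radii. For $R_0\le R\le R_2$ we have $\log(1/R)\sim\Lambda/3$, so (2.4) reads

$$\alpha\sim\frac{2m}b\Big(\frac{R_2^3}{12R}+\frac{R^2\Lambda}6\Big).$$

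The right side equals $\frac m{4b}R_2^2(4\Lambda)^{1/3}$ at $R_0$, and is asymptotic to $\frac m{3b}R_2^2\Lambda$ at $R_2$. Apply Theorem 3(a) with a sufficiently small $\eta'$ in place of $\eta$. By continuity, the stable part of the branch covers the range (1.4).

**Part (i), nonexistence.** Let $a\le u_*$, and suppose that such a steady state exists. The maximum principle gives $U\le a$ and $V<1/b$. Hence

$$\delta^2\Delta V+f(u_*,V)\ge0,\qquad\text{where } f(u_*,v)=-mv(1-v/v_+)(1-2v/v_+).$$

Evaluating at a maximum and using the strong maximum principle, we get $v_+/2\le\max V<v_+$.

Choose $\kappa\in(0,v_+/2)$ such that $f(u_*,\cdot)$ is strictly decreasing on $[0,\kappa]$. Translate the planar front $W=w(x_1/\delta)$ so that the maximum of $V-W$ over the compact set $\{V\ge\kappa\}$ is zero.

If $V-W$ were positive somewhere, it would attain a positive maximum at a point where $0<W<V<\kappa$. There

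$$\delta^2\Delta(V-W)\ge f(u_*,W)-f(u_*,V)>0,$$

which is impossible. So $V\le W$, with equality at some point. The strong maximum principle gives $V\equiv W$, which contradicts $V\to0$.

**Part (i), existence.** We use a theorem of Lewin and Rota Nodari [13, Theorem 2]. For $n\ge2$ and $0<\mu<2/9$, the equation $\Delta z-\mu z+z^2-z^3=0$ has a positive radial decaying solution, and the kernel of its linearization is spanned by the translation modes.

Take $\mu=bm/a<2/9$ and rescale. This gives a positive, exponentially decaying radial solution $V_*$ of $\Delta_yV+f(a,V)=0$ whose linearization has no radial kernel.

With $y=x/\delta$ and $U=a+p$, the steady equations become

$$p=-(1-\delta^{-2}\Delta_y)^{-1}\big[(a+p)V^2\big],\qquad V=(m-\Delta_y)^{-1}\big[(a+p)V^2(1-bV)\big].$$

Consider them for radial $(p,V)\in C_0\times(C_0\cap L^2)$. By (3.1),

$$\|(1-\delta^{-2}\Delta_y)^{-1}h\|_\infty\le C\delta\int_0^\infty|h|\,d|y|.$$

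Also $\int_0^\infty V^2\,d|y|\le C(\|V\|_\infty^2+\|V\|_{L^2}^2)$. So the right side of the first equation is $O(\delta)$ in $C^1$ on bounded sets.

At $\delta=0$ the system has the solution $(0,V_*)$. Its derivative there is triangular. One diagonal entry is the identity. The other is the identity minus a compact operator, and it is injective by nondegeneracy. The implicit function theorem gives a solution $(p,V)=(0,V_*)+O(\delta)$ for all small $\delta$. Then $U>0$, and $V>0$ by the maximum principle. ∎

## References

1. E. Byrnes, P. Carter, A. Doelman, L. Liu, *Large amplitude radially symmetric spots and gaps in a dryland ecosystem model*, arXiv:2208.13167.
2. M. del Pino, *Radially symmetric internal layers in a semilinear elliptic system*, Trans. Amer. Math. Soc. 347 (1995), 4807–4837.
3. K. Sakamoto, H. Suzuki, *Spherically symmetric internal layers for activator-inhibitor systems I, II*, J. Differential Equations 204 (2004), 56–92 and 93–122.
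4. X. He, Q.-X. Liu, D. Ye, *Radially symmetric transition-layer solutions in mass-conserving reaction-diffusion systems with bistable nonlinearity*, arXiv:2602.06779.
5. P. van Heijster, B. Sandstede, *Planar radial spots in a three-component FitzHugh–Nagumo system*, J. Nonlinear Sci. 21 (2011), 705–745.
6. T. Ohta, M. Mimura, R. Kobayashi, *Higher-dimensional localized patterns in excitable media*, Physica D 34 (1989), 115–144.
7. C. B. Muratov, V. V. Osipov, *General theory of instabilities for patterns with sharp interfaces in reaction-diffusion systems*, Phys. Rev. E 53 (1996), 3101; arXiv:patt-sol/9603001.
8. C.-N. Chen, Y.-S. Choi, X. Ren, *Bubbles and droplets in a singular limit of the FitzHugh–Nagumo system*, Interfaces Free Bound. 20 (2018).
9. T. Kojima, Y. Oshita, *Linear stability of radially symmetric equilibrium solutions to the singular limit problem of three-component activator-inhibitor model*, Math. J. Okayama Univ. 63 (2021), 201–217.
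10. Y. Nishiura, H. Fujii, *Stability of singularly perturbed solutions to systems of reaction-diffusion equations*, SIAM J. Math. Anal. 18 (1987), 1726–1770.
11. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
12. J. Prüss, G. Simonett, R. Zacher, *On convergence of solutions to equilibria for quasilinear parabolic problems*, J. Differential Equations 246 (2009); arXiv:0807.1539.
13. M. Lewin, S. Rota Nodari, *The double-power nonlinear Schrödinger equation and its generalizations: uniqueness, non-degeneracy and applications*, Calc. Var. Partial Differential Equations 59 (2020); arXiv:2006.02809.
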